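# What the equivariant Poincaré series of a plane curve determines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campillo, Delgado and Gusein-Zade proved that the equivariant Poincaré series of an invariant function germ on $\mathbb C^2$ determines its equivariant monodromy zeta functions, under a hypothesis on its smooth branches. We remove the hypothesis for all reduced germs, and show that the series then also determines the equivariant topological type, up to an automorphism of the group. For non-reduced germs we find all the exceptions for the zeta functions. We also give a counterexample to two later theorems on topological determination and prove a corrected statement.

## 1. Results

Let $G$ be a finite group. A *collection* consists of a faithful representation $\rho:G\to GL_2(\mathbb C)$ and branches $B_1,\dots,B_r\subset(\mathbb C^2,0)$, with repetitions allowed. Let $C$ be the reduced curve $\bigcup_{i,g}gB_i$.

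In [1] a collection is assigned an equivariant Poincaré series $P^G\in\widetilde A(G)[[t_1,\dots,t_r]]$. The ring $\widetilde A(G)$ has a $\mathbb Z$-basis $[G/H]_\alpha$, indexed by conjugacy classes of pairs consisting of a subgroup $H$ and a character $\alpha:H\to\mathbb C^*$.

An *invariant germ* is a pair $(\rho,f)$, where $f\ne0$ is $\rho$-invariant and $f(0)=0$. Its collection is the list of irreducible factors of $f$, with multiplicity. It has two equivariant monodromy zeta functions, $\zeta^G_f$ and $\widetilde\zeta^G_f$ [6, 7].

Primes always refer to a second collection with the same $G$ and $r$. We never assume that $\rho'\cong\rho$.

### Previous results

For $G=1$ the series is the Alexander invariant of the link, which determines the topological type by Yamamoto's theorem [9]. For general $G$, consider the hypothesis

**(H)** *No smooth branch of $C$ is invariant under a non-scalar element of $G$.*

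- [1, Theorem 3] states that, among invariant germs satisfying (H), $P^G$ determines both zeta functions. An example with $G=\mathbb Z_6$ shows that some hypothesis is needed.
- [2, Theorem 2] states that, if (H) holds and the $B_i$ lie in distinct orbits, $P^G$ determines the equivariant topological type of $C$.
- [3, Theorem 2] states, without (H), that the reduction of this series to integer coefficients determines the ordinary topological type of $C$.

Theorem 3(a) below shows that the last two statements are false as they stand. Hypothesis (H) excludes many basic examples, such as $x^ay+y^b$ and $x^ay+xy^b$ with any non-scalar group of diagonal symmetries.

### New results

Call two collections *equivalent* if there are $\theta\in\operatorname{Aut}G$ and a homeomorphism germ $\varphi$ of $(\mathbb C^2,0)$ such that $\varphi(C)=C'$ and $\varphi\circ\rho(g)=\rho'(\theta g)\circ\varphi$ for all $g$.

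**Theorem 1.** *Let $(\rho,f)$ and $(\rho',f')$ be invariant germs with the same series $P^G$, and let $f$ be reduced. Then $f'$ is reduced, $\zeta^G_f=\zeta^G_{f'}$, $\widetilde\zeta^G_f=\widetilde\zeta^G_{f'}$, and the two collections are equivalent.*

Thus there are no exceptions among isolated singularities, for any group.

A *reflection* is an element $g\neq1$ that fixes a line pointwise; the line is its *mirror*. The *character* of an $H$-invariant branch is the character by which $H$ acts on a semi-invariant equation of it. Call a subgroup $H$ *exceptional* if either $H=G$ is abelian, or $G/Z(G)\cong A_4$ and $H$ is the preimage of a subgroup of order 3.

**Theorem 2.** *Consider arbitrary invariant germs.*

**(a)** *Write $P^G(t,\dots,t)=\prod_{H,\alpha,N}(1-t^{|G|N})^{-a[G/H]_\alpha}$, where $a=a(H,\alpha,N)$. Let $R=R(H,\alpha)$ be the group generated by the reflections $g\in H$ with $\alpha(g)\ne1$. Then*
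$$\zeta_f^G=\prod(1-t^{N})^{-a\frac{|R|}{|H|}[G/R]},\qquad \widetilde\zeta_f^G=\prod\bigl(1-t^{N|R|/|H|}\bigr)^{-a[G/R]}.$$

**(b)** *Suppose two germs have the same $P^G$. Then $\zeta^G_f\neq\zeta^G_{f'}$ if and only if $\widetilde\zeta^G_f\neq\widetilde\zeta^G_{f'}$. This happens if and only if there is an exceptional subgroup $H$ such that:*

- *$H$ acts on linear forms by $\xi\oplus\eta$ under $\rho$ and by $\xi'\oplus\eta$ under $\rho'$, with $\ker\xi\ne\ker\xi'$;*
- *each of $C,C'$ has exactly one smooth $H$-invariant branch, and these have characters $\xi,\xi'$ respectively.*

**(c)** *For a group $G$ with a faithful two-dimensional representation, such pairs of germs exist if and only if $G$ is abelian and non-trivial, or $G/Z(G)\cong A_4$ and $G$ has a non-central element of order 3.*

In particular, groups of dihedral, octahedral and icosahedral type admit no exceptions at all.

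**Theorem 3.** *Consider collections whose branches $B_i$ lie in pairwise distinct orbits.*

**(a)** *For $G=\{\pm\mathrm{Id}\}$, where (H) is automatic, there are two such collections with the same $P^G$ whose curves have different embedded topological types.*

**(b)** *Suppose the series agree and the orbits of $B_i$ and $B_i'$ have the same size for every $i$. Then $C$ and $C'$ have the same embedded topological type. If both satisfy (H), the collections are equivalent, with $\varphi(GB_i)=GB_i'$, and one can take $\theta=\mathrm{id}$ unless $\rho$ is scalar.*

The ideas of reading a resolution graph from the factorization of $P^G$, and characters from smooth curvettes, come from [1, 2, 4]. The main new step is Proposition 7, which locates every factor without any hypothesis on the collection.

## 2. Preliminaries

### Resolution formulas

Take the minimal embedded resolution of $C$ in which the origin is blown up. Let $D$ be its exceptional divisor, and let $D^\circ\subset D$ be the set of points that are smooth on the total transform of $C$.

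A *curvette* $L_x$ at $x\in D^\circ$ is the image of a smooth $G_x$-invariant germ transversal to $D$ at $x$. Let $\alpha_x$ be its character, and let $R_x\subset G_x$ be the subgroup fixing it pointwise. Put
$$u_i(x)=\frac1{|G|}\sum_{g\in G}(L_x\cdot gB_i),\qquad N_x=\sum_iu_i(x).$$

Stratify $D^\circ/G$ by the connected components $\Xi$ of the orbit types, and choose a point $x$ over each $\Xi$. By [1, Theorem 1],
$$P^G=\prod_\Xi\bigl(1-t^{|G|u(x)}\bigr)^{-\chi(\Xi)[G/G_x]_{\alpha_x}}. \tag{1}$$
For an invariant germ, $N_x$ is the order of $f$ on $L_x$, and by [6, 7] (see [1, §3]),
$$\zeta^G_f=\prod_\Xi(1-t^{N_x})^{-\chi(\Xi)\frac{|R_x|}{|G_x|}[G/R_x]},\qquad 
\widetilde\zeta^G_f=\prod_\Xi\bigl(1-t^{N_x|R_x|/|G_x|}\bigr)^{-\chi(\Xi)[G/R_x]}. \tag{2}$$

The expression $(1-t)^{-X}=1+Xt+\cdots$ turns sums in $X$ into products, so such factorizations are unique once equal powers of $t$ are collected. Hence $P^G$ carries the same information as
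$$\Lambda=\sum_\Xi\chi(\Xi)\,[G/G_x]_{\alpha_x}\,t^{u(x)}.$$
A *term* of $\Lambda$ is a non-zero summand $a[G/H]_\alpha t^u$ in its expansion in the basis. It has *exponent* $u$ and *index* $[G:H]$, and it is positive or negative according to the sign of $a$.

### Finite subgroups of $GL_2(\mathbb C)$

Let $Z\subset G$ be the subgroup acting by scalars. The stabilizer $G_\ell$ of a line $\ell$ acts on linear forms by $\xi_\ell\oplus\eta_\ell$, where $\eta_\ell$ is the character of $\ell$. Every smooth $G_\ell$-invariant branch tangent to $\ell$ has character $\eta_\ell$.

Call $\ell$ *special* if $G_\ell\neq Z$. Then $G_\ell$ has exactly one other invariant line $\ell^*$, and $\eta_{\ell^*}=\xi_\ell$.

The number $\sigma$ of orbits of special lines is $0$ if $\rho$ is scalar, $2$ if $G$ is abelian and non-scalar, and $3$ if $G$ is non-abelian. In the last case $Z=Z(G)$, and $G/Z$ is dihedral (possibly of order 4), $A_4$, $S_4$ or $A_5$. The stabilizers of special lines are then the centralizers of the non-central elements, so they do not depend on $\rho$.

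**Lemma 4.** *Let $H$ be a non-exceptional stabilizer of a special line. If the actions of $H$ on linear forms under $\rho$ and $\rho'$ share a character $\eta$, they are isomorphic.*

*Proof.* The group $G$ is non-abelian. If $|H/Z|=2$, the second character is $\eta$ times the non-trivial character of $H/Z$.

Otherwise, the list of polyhedral groups shows that some element of $G$ exchanges the two $H$-invariant lines, so $N_G(H)\neq H$. Any $g\in N_G(H)\setminus H$ exchanges these lines in both representations. The second character is therefore the conjugate $\eta^g$ in both. ∎

### The valuative tree

We use the following standard facts [5, Chapters 3 and 6].

1. Branches are ends of a tree whose root $o$ is the first exceptional curve. Exceptional curves $E_v$ correspond to its *divisorial* points $v$, which include all branch points. The directions at $v$ are the points of $E_v$.
2. The skewness $s$ maps each segment $[o,B]$ increasingly onto $[1,\infty]$, and $(A\cdot B)=m(A)m(B)\,s(A\wedge B)$, where $m$ denotes multiplicity.
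3. Let $m(v)$ be the least multiplicity of a branch $\geq v$. On $[o,B]$ this is a left-continuous step function that jumps only at divisorial points, and each value divides the next. As a function of $s$, it determines the equisingularity type of $B$.
4. Let $v\neq o$ be divisorial, and let $b(v)$ be the multiplicity of its curvettes. Immediately above $v$, the function $m$ equals $b(v)$ in every direction, with one exception when $b(v)>m(v)$. In that one direction it equals $m(v)$. Immediately above $o$ it equals $1$ in all directions.

## 3. Decomposing $\Lambda$ along a tree

Let $T$ be the union of the segments joining $o$ to the branches of $C$, and let $\bar T=T/G$. A *node* of $\bar T$ is the image of a point $v\ne o$ at which $T$ branches or $m$ jumps. The *vertices* are the root and the nodes. They cut $\bar T$ into *inner edges* and *legs*, the legs being the edges that terminate at the ends $\bar B_i$. "Above an edge" means at or beyond its upper endpoint.

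Put $n(v)=[G:G_v]$, $m_i=m(B_i)$ and $\mathbf m=(m_1,\dots,m_r)$. The *label* $(m,n)$ is constant on each edge, including the upper endpoint and excluding the lower one. Both entries increase upwards with respect to divisibility. The leg of $\bar B_i$ is labelled by $m_i$ and the orbit size of $B_i$.

For $v\in\bar T$ define
$$\bar s(v)=1+\int_o^v\frac{ds}{n},\qquad W_i(v)=m_i\,\bar s(v\wedge\bar B_i).$$
Then $v\le w$ if and only if $W(v)\le W(w)$ coordinatewise. For the "if" direction, use an index $i$ with $\bar B_i\geq v$.

For $w\in T$, the proportion of elements $g$ with $w\le gB_i$ is $1/n(w)$ if $\bar w\le\bar B_i$, and $0$ otherwise. Integrating this and using fact 2, we see that a curvette $L_x$ which leaves $T$ at a point over $v$ satisfies
$$u(x)=m(L_x)\,W(v). \tag{3}$$

Let $v$ be a node, represented by a point of $T$, with incoming label $(m,n)$. Let $K_v\subset G_v$ be the subgroup acting trivially on $E_v$. It is cyclic, since it acts faithfully on a normal line. Put $b=b(v)$ and $k=[G:K_v]$.

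The group $G_v/K_v$ acts by rotations on the affine line of upward directions. Together with fact 4, this gives two cases.

- If $(b,k)=(m,n)$, all upward directions have this label. We call $v$ *plain* and all these directions *generic*.
- Otherwise exactly one upward direction, called *special*, has label $(m,n)$. The others, called *generic*, have label $(b,k)$ and stabilizer $K_v$.

Let $c$ be the number of generic outgoing edges of $\bar T$ at $v$. At the root, let $c$ be the number of orbits of non-special tangent lines of $C$. An asterisk below denotes a character that we do not need to specify.

**Lemma 5.** *We have $\Lambda=\sum_v\Lambda_v$, summed over the vertices, where*
$$\Lambda_v=\begin{cases}-(c-1)[G/K_v]_*\,t^{bW(v)}&\text{at a plain node, with } c\ge2,\\[2pt]
\varepsilon[G/G_v]_*\,t^{mW(v)}-c[G/K_v]_*\,t^{bW(v)}&\text{at any other node, with }c\ge1,\\[2pt]
\bigl(\sum_\ell[G/G_\ell]_{\eta_\ell}+(2-\sigma-c)[G/Z]_*\bigr)t^{\mathbf m}&\text{at the root.}\end{cases}$$
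*Here $\varepsilon=0$ if the special direction lies in $T$, and $\varepsilon=1$ otherwise. The sum over $\ell$ runs over the orbits of special lines not tangent to $C$.*

*Proof.* Let $\Lambda_v$ collect the strata whose curvettes leave $T$ over $v$.

We use the classical shape of the minimal resolution graph (see [8]). Its part outside $T$ consists of chains, the dead branches. Each is attached at a point $v$ with $b>m$, in the special direction, and the curvettes of its last component have multiplicity $m$.

A component of $D^\circ$ isomorphic to $\mathbb C^*$ and not lying in $E_o$ contributes zero, because its stabilizer acts by rotations. This disposes of the interior components of dead branches, and of the components in $T$ that do not lie over vertices. The last component of a dead branch gives a copy of $\mathbb C$, which contributes the term of one $G_v$-fixed point.

Thus a special direction outside $T$ contributes $[G/G_v]_*t^{mW(v)}$, whether or not it carries a dead branch. The generic stratum of $E_v/G_v$ has Euler characteristic $1-c$, $-c$ and $2-\sigma-c$ in the three cases. Formula (3) gives the exponents, and the bounds on $c$ follow from the definition of a node. ∎

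Let $p$ be the highest vertex lying below all ends of $\bar T$. Every vertex $v$ is comparable with $p$, and
$$\min_iW_i(v)/m_i=\bar s(v\wedge p). \tag{4}$$

**Lemma 6.** *Distinct vertices have no exponent in common.*

*Proof.* By (4), two vertices $\ge p$ with proportional vectors $W$ have equal vectors $W$, so they coincide. For $v\le p$ we have $W(v)=\bar s(v)\mathbf m$. It therefore remains to compare vertices $v<w\le p$.

Such a $v$ has a single outgoing edge, which is generic if $v$ is a node. So $b(v)\le m(w)$, where $b(o)=1$. Since $\bar s(v)<\bar s(w)$, all exponents at $v$ are smaller than those at $w$. ∎

Each exponent $u$ of $\Lambda$ therefore has a well-defined vertex $v(u)$ and curvette multiplicity $\mu(u)$, with $u=\mu(u)W(v(u))$. We record five properties.

**(P1)** We have $u_i/m_i\ge\mu(u)$, with equality if $v(u)\wedge\bar B_i=o$. The ratio $u_i/m_i$ is maximal exactly for the indices with $v(u)\le\bar B_i$.

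**(P2)** For every exponent $u$ there is an $i$ with $v(u)\le\bar B_i$ and $m_i\ge\mu(u)$. At a node, take an end above a generic edge. At the root, $\mu(u)=1$.

**(P3)** If $m_i>1$, there is an exponent $u$ with $v(u)\le\bar B_i$ and $\mu(u)=m_i$. Take the negative term at the last jump of $m$ below $\bar B_i$.

**(P4)** Above an edge with label $(m,n)$ there is either an end with that label, or a positive term with $\mu=m$ and index $n$. Indeed, follow edges with that label upwards. This can stop only at an end or at a node with $\varepsilon=1$.

**(P5)** If $\Lambda_o=0$, the root has exactly two outgoing edges. This follows from the formula for $\Lambda_o$.

## 4. Recovering the tree

**Proposition 7.** *Let two arbitrary collections have $\Lambda=\Lambda'$. Then $\mathbf m=\mathbf m'$, and $\mu(u)=\mu'(u)$ for every exponent $u$. There is a bijection between the vertices of $\bar T$ and $\bar T'$ that preserves the order, $\bar s$, $\Lambda_v$, and the sets $\{i:v\le\bar B_i\}$.*

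*Proof.* **Step 1: the multiplicities $m_i$.** Suppose that $m_i'>m_i$ for some $i$, and choose such an $i$ with $m_i'$ maximal. By (P3), choose $u$ with $v'(u)\le\bar B_i'$ and $\mu'(u)=m_i'$. By (P2), choose $j$ with $v(u)\le\bar B_j$ and $m_j\ge\mu(u)$. Applying (P1) to both collections gives
$$\frac{u_j}{m_j'}\le\frac{u_i}{m_i'}<\frac{u_i}{m_i}\le\frac{u_j}{m_j}.$$
So $m_j'>m_j$, and every exponent $w$ satisfies $w_j\ge m'_j>m_j$.

In particular $\Lambda_o=0$. By (P5), there is an edge $e$ at the root that does not lead to $\bar B_j$. A term above $e$ with $\mu=1$ would have an exponent with $w_j=m_j$. So (P4) gives a smooth branch $B_l$ above $e$. By (P1),
$$\mu(u)=u_l\ge\mu'(u)=m_i'.$$
Hence $m_j'>m_j\ge m_i'$, contradicting the choice of $i$. By symmetry, $\mathbf m=\mathbf m'$.

**Step 2: the multiplicities $\mu(u)$.** If $\Lambda=0$ there are no nodes, so assume $\Lambda\neq0$. By Step 1 and (4), $\Lambda$ determines
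$$\delta(u):=\min_iu_i/m_i=\mu(u)\,\bar s(v(u)\wedge p).$$
By (P2) and (P3), $\max_u\mu(u)=\max_im_i$. This maximum is attained at a vertex $\geq p$: either $p=o$, or $p$ has a term with $\mu=b(p)$, which bounds $\mu$ at all lower vertices. Therefore
$$\bar s(p)=\max_u\delta(u)\big/\max_im_i$$
is determined by $\Lambda$.

If $u$ is not proportional to $\mathbf m$, then $v(u)>p$ and $\mu(u)=\delta(u)/\bar s(p)$. If $u=\mathbf m$, then $v(u)=o$ and $\mu(u)=1$.

The remaining terms belong to the nodes $v_1<\dots<v_q=p$. Each of these nodes has one negative term, and each $v_j$ with $j<q$ also has one positive term. List the positive and the negative terms separately, by increasing exponent. By the proof of Lemma 6, the $j$-th entries have
$$\delta=m(v_j)\,\bar s(v_j)\qquad\text{and}\qquad\delta=b(v_j)\,\bar s(v_j)$$
respectively. We know that $m(v_1)=1$ and $m(v_{j+1})=b(v_j)$, and we know $\bar s(v_q)$. These relations determine all $m(v_j)$, $\bar s(v_j)$ and $b(v_j)$ recursively.

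**Step 3: the vertices.** Every node has a term, so the vectors $W(v)$ of the nodes are exactly the vectors $u/\mu(u)\neq\mathbf m$. Match the vertices with equal $W$. This preserves $\Lambda_v$ and the order. Finally, $\bar s(v)=\max_iW_i(v)/m_i$, and the maximum is attained exactly when $v\le\bar B_i$. ∎

Call a collection *complete* if it lists every branch of $C$ exactly once.

**Proposition 8.** *If two complete collections have $\Lambda=\Lambda'$, the bijection of Proposition 7 extends to an isomorphism $\psi:\bar T\to\bar T'$ preserving $\bar s$ and the labels. In particular, $C$ and $C'$ have the same embedded topological type.*

*Proof.* **Inner edges.** Let $e$ be an inner edge with label $(m,n)$. By (P4), $m$ is the least of the numbers $\mu(u)$ and $m_i$ occurring above $e$. So $m$ is determined by $\Lambda$.

Let $r_e$ be the number of indices $i$ with $\bar B_i$ above $e$. By completeness, $r_e$ is the sum of the orbit sizes of the ends above $e$. Let $d$ be the greatest common divisor of $r_e$ and the indices of all terms above $e$. Then $d$ is determined by $\Lambda$, and $n\mid d$. We claim that $d=n$.

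Suppose $d\nmid n$, and consider a node above $e$ with incoming label $(m,n)$. Its negative term gives $d\mid k$, so the node is not plain. It has no term of index $n$, so $\varepsilon=0$. Thus exactly one outgoing edge has label $(m,n)$, and the others have orbit size divisible by $d$.

Repeating this argument upwards, we find that one end above $e$ has orbit size $n$ and all the others have orbit size divisible by $d$. Hence $r_e\equiv n\not\equiv0\pmod d$, a contradiction.

**Legs.** It now suffices to determine the multiset of labels of all outgoing edges at each vertex. At a node, Lemma 5 gives it from $\Lambda_v$ and the incoming label.

At the root, suppose first that $G$ is non-abelian. Then $Z$ and the sizes of the three special orbits depend only on $G$. The expression $\Lambda_o$ gives $c$ and the sizes of the special orbits not tangent to $C$.

If $G$ is abelian, the integer coefficients of $\Lambda_o$ add up to $2$ minus the number of edges at the root. The edges with label other than $(1,1)$ are recorded by the term $-c[G/Z]_*$ with $Z\ne G$. This proves that $\psi$ exists.

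**Topological type.** The labelled quotient determines $(T,s,m)$. Indeed $ds=n\,d\bar s$, and an edge of orbit size $n_1$ leaving a vertex of orbit size $n_0$ has $n_1/n_0$ lifts at each lift of that vertex. By facts 2 and 3, this gives the types of the branches and their intersection numbers, hence the topological type [8]. ∎

## 5. Proof of Theorem 2

We use the following observation.

**(∗)** *If $g$ is a reflection and $L$ is a $g$-invariant branch with character $\alpha$, then $\alpha(g)\ne1$ if and only if $L$ is the mirror of $g$.*

Indeed, if $g^*h=\alpha(g)h$ with $\alpha(g)\neq1$, then $h$ vanishes on the mirror. The converse is clear.

### Part (a)

An element $g\ne1$ lies in $R_x$ exactly when it is a reflection with mirror $L_x$. By (∗), $R_x=R(G_x,\alpha_x)$. Now compare (1) and (2).

### Part (b)

Let $H\subset G$ be abelian, acting on linear forms by $\xi\oplus\eta$. View $[G/K]_\alpha$ as the $G$-set $G/K$, each point of which carries the corresponding conjugate of $\alpha$. Send it to the sum, over its $H$-fixed points, of these characters restricted to $H$. This defines an additive map from $\widetilde A(G)$ to the free abelian group on the characters of $H$.

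Let $S_H$ be the image of the sum of the terms of $\Lambda$ with $\mu=1$, evaluated at $t=1$. By Proposition 7, $S_H$ depends only on $P^G$. We claim that
$$S_H=[\xi]+[\eta]-\sum_B[\alpha_B], \tag{5}$$
where $B$ runs over the smooth $H$-invariant branches of $C$, and $\alpha_B\in\{\xi,\eta\}$ is the character of $B$.

The sum $S_H+\sum_B[\alpha_B]$ is the Euler characteristic integral of $[\alpha_x|_H]$ over the $H$-fixed smooth points of $D$ whose curvettes are smooth. After the first blow-up this integral equals $[\xi]+[\eta]$. Further equivariant blow-ups do not change it:

- Blowing up a double point creates only singular curvettes.
- Blowing up a point not fixed by $H$ creates no fixed points.
- Blowing up an $H$-fixed smooth point replaces it by an affine line whose fixed locus has Euler characteristic $1$. The new curvettes have the same multiplicity and tangent line as the old one.

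This proves (5).

Call a reflection *visible* if its mirror is not contained in $C$. Let $g\in H$ be a reflection, with the characters named so that $\xi(g)=1$. By (∗) and (5),
$$\text{the coefficient of }[\eta]\text{ in }S_H\text{ is }1\text{ if }g\text{ is visible, and }0\text{ otherwise.} \tag{6}$$
In particular, the mirror of a visible reflection occurs as a curvette $L_x$. So the non-trivial elements of the groups $R_x$ are exactly the visible reflections.

It follows that only visible reflections enter the formulas in (a), so together with $P^G$ they determine both zeta functions. Conversely, the points with $R_x\ne1$ are isolated, so their factors in (2) cannot cancel. Hence each zeta function determines the set of visible reflections. It remains to decide when two germs with the same $P^G$ have different sets of visible reflections.

Suppose $g$ is a visible reflection for $(\rho,f)$ but not for $(\rho',f')$. Let $H$ be the stabilizer of its mirror, with $\xi(g)=1\neq\eta(g)$. By (5) and (6), $\eta$ also occurs for $\rho'$. Call the second character $\xi'$.

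If $\xi'=\xi$, then $g$ is a reflection for $\rho'$, and it is visible by (6). So $\xi'\ne\xi$, and $H$ is exceptional by Lemma 4. Formula (5) gives
$$[\xi]-\sum_B[\alpha_B]=[\xi']-\sum_{B'}[\alpha_{B'}].$$
All $\alpha_B$ equal $\xi$, because $g$ is visible, and $[\xi]$ does not occur on the right. So there is exactly one $B$. Both sides then vanish, so there is exactly one $B'$, and its character is $\xi'$.

Whenever this condition on the branches holds, $S_H=[\eta]$. By (6), the visible reflections in $H$ are then $\ker\xi\setminus\{1\}$ for the first germ and $\ker\xi'\setminus\{1\}$ for the second. This gives $\ker\xi\neq\ker\xi'$, and it also proves the converse.

### Part (c)

In a pair as in (b), one of $\ker\xi,\ker\xi'$ is non-trivial, so $G\ne1$. In the non-abelian case this kernel embeds in $H/Z$, so it is generated by a non-central element of order 3. This proves necessity.

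Let $G=\mathbb Z_a\times\mathbb Z_b$ with $b>1$. Choose characters $\xi,\eta$ with kernels $\mathbb Z_b,\mathbb Z_a$ respectively, and put $\xi'=\xi\eta$. Let $G$ act on the coordinates $(x,y)$ by $(\xi,\eta)$ and by $(\xi',\eta)$, and take $f=f'=x^{|G|}$. Both germs have $\Lambda=[G/G]_\eta\,t^{(1,\dots,1)}$, and (b) applies.

Now let $G/Z\cong A_4$, let $g$ be non-central of order 3, and let $H$ be its centralizer. Let $\kappa$ be a character of $G/Z$ of order 3. The three twists of a faithful two-dimensional representation by powers of $\kappa$ are faithful. On $H$ they realize the three pairs taken from a set of characters $\{\gamma,\gamma\kappa,\gamma\kappa^2\}$.

Exactly one of these characters is trivial on $g$. Call it $\xi$, and call the others $\eta,\xi'$. Let $\rho,\rho'$ be the twists with pairs $(\xi,\eta)$ and $(\xi',\eta)$. Let $f$ and $f'$ be the products of all $|G|$ translates of a linear form of character $\xi$ and $\xi'$ respectively. Each curve consists of four lines, and Lemma 5 gives, for both germs,
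$$\Lambda=\bigl([G/H]_\eta+[G/J]_\beta-[G/Z]_{\eta|_Z}\bigr)\,t^{(1,\dots,1)}.$$
Here $|J/Z|=2$, and the middle term is the same for both because $\kappa|_J=1$. Again (b) applies. ∎

For example, $G=SL_2(\mathbb F_3)$ admits such a pair.

## 6. Equivariant topology

We use the following geometric result, whose proof does not involve Poincaré series.

> **[4, Theorem 1].** For a fixed representation, a collection of branches is determined up to equivariant homeomorphism by its $G$-resolution graph together with the correspondence between the tails of the graph and the special lines. The tails are the components left after deleting the first vertex.

**Proposition 9.** *Let two complete collections have $\Lambda=\Lambda'$, and let $\psi$ be any isomorphism as in Proposition 8. Assume either that* (I) *both come from invariant germs, or that* (II) *both satisfy (H).*

*Then the collections are equivalent, by a homeomorphism that induces $\psi$ on the orbits of branches. The same elements of $G$ are reflections for $\rho$ and for $\rho'$. In case* (II) *one can take $\theta=\mathrm{id}$ unless $\rho$ is scalar.*

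*Proof.* If both representations are scalar, their images coincide and there are no reflections, so we go directly to Step 4. By symmetry, assume that $\rho$ is not scalar.

If $\rho'$ is scalar, all edges at the root have label $(1,1)$. So $C$, and hence $C'$, has at most two tangent lines. In that case choose two lines that include all tangent lines of $C'$, and declare them special for $\rho'$, each being the starred line of the other. The formula for $\Lambda'_o$ remains valid with $\sigma=2$ and $c=0$. Step 2 will rule this case out.

**Step 1: matching the special orbits.** The special orbits tangent to the curve are edges at the root, recognizable by their labels, so $\psi$ matches them. The other special orbits are listed by the positive terms of $\Lambda_o=\Lambda_o'$. Match these so that the classes $[G/G_\ell]_{\eta_\ell}$ agree. Matched orbits have the same size.

Call a special line $\ell$ *closed* if $C$ has a smooth $G_\ell$-invariant branch tangent to $\ell$, and *open* otherwise. Closedness means that some end above the corresponding edge has the same label as that edge. So the matching preserves it.

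For matched open lines $\ell,\ell'$ we have
$$[G/G_\ell]_{\eta_\ell}=[G/G_{\ell'}]_{\eta_{\ell'}}. \tag{7}$$
For non-tangent lines this holds by construction. For tangent lines, (P4) gives a positive term above the edge with $\mu=1$ and index $[G:G_\ell]$. In each collection its curvette is smooth and is invariant under the whole stabilizer of its tangent line. So its coefficient equals both sides of (7).

Closed lines occur only in case (I). Let $\ell$ be closed, and choose coordinates diagonalizing $G_\ell$ in which the smooth branch is $y=0$. Since $f$ is reduced, it contains the monomial $x^dy$, where $d$ is the intersection number of this branch with the rest of $C$. Invariance of $f$ gives
$$\eta_\ell=\xi_\ell^{-d}. \tag{8}$$
In particular $\xi_\ell$ is faithful. The number $d$ is determined by the labelled tree, so (8) holds for $\ell'$ with the same $d$.

**Step 2: matching the local groups.** Put $\Theta(\ell)=(\xi_\ell,\eta_\ell)(G_\ell)\subset(\mathbb C^*)^2$. This depends only on the orbit of $\ell$. We show that $\Theta(\ell)=\Theta(\ell')$ for matched lines.

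If $\ell$ is closed, (8) shows that both groups equal $\{(z,z^{-d}):z^{|G_\ell|}=1\}$.

If $\ell$ is open, (7) lets us choose $\ell'$ in its orbit so that $G_\ell=G_{\ell'}=:H$ and $\eta_\ell=\eta_{\ell'}$. We claim that also
$$\xi_\ell=\xi_{\ell'}. \tag{9}$$
For non-exceptional $H$ this is Lemma 4. For exceptional $H$ we have $N_G(H)=H$, and $\ell^*$ lies in the only other special orbit of the same size. So the orbits of $\ell^*$ and $\ell'^*$ are matched. If they are open, (7) gives $[G/H]_{\xi_\ell}=[G/H]_{\xi_{\ell'}}$, which implies (9). If they are closed, (8) gives $\xi_\ell=\eta_\ell^{-d}=\xi_{\ell'}$.

Thus $\Theta(\ell)=\Theta(\ell')$ in all cases. In particular $\rho'$ is not scalar.

If $g$ is a reflection for $\rho$ with mirror $\ell$, then $\xi_\ell$ is not faithful, so $\ell$ is open. By (9), $g$ is a reflection for $\rho'$. By symmetry, the two sets of reflections coincide.

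**Step 3: conjugating the groups.** We find a linear map that conjugates $\rho(G)$ to $\rho'(G)$ and induces the matching of special orbits.

If $G$ is abelian, send $\ell,\ell^*$ to $\ell',\ell'^*$ and use Step 2.

If $G$ is non-abelian, the two images in $PGL_2(\mathbb C)$ are isomorphic, hence conjugate. The normalizer of such an image realizes every size-preserving permutation of its three special orbits. To see this, use the inclusions $D_2\subset S_4$, $D_n\subset D_{2n}$ and $A_4\subset S_4$, where $D_n$ has order $2n$. We may therefore assume that the projective groups coincide and that the matching is the identity.

For a special line $\ell$, the projective group determines $\ell^*$. The data $\ell,\ell^*,\Theta(\ell)$ then determine the stabilizer of $\ell$ as a matrix group. Every element stabilizes a special line, so the two matrix groups coincide.

In case (II) all special lines are open. By Step 2, $\rho$ and $\rho'$ are then isomorphic on every stabilizer of a special line. They have the same trace function, so $\rho\cong\rho'$. An intertwiner sends $\ell$ to $\ell'$, since $\eta_\ell=\eta_{\ell'}\neq\xi_{\ell'}$. Using it as the linear map gives $\theta=\mathrm{id}$.

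**Step 4: lifting $\psi$.** Identify both groups with one matrix group $G$. Lifting edges successively from the root, choose subtrees of $T$ and $T'$ that map bijectively onto $\bar T$ and $\bar T'$. Lift matched special edges at the root to the same tangent line. Write $z\mapsto z'$ for the bijection between these subtrees induced by $\psi$. It preserves $s$ and $m$.

We prove that $G_z=G_{z'}$ by upward induction. On an edge at the root, both groups equal $Z$ or both equal the same $G_\ell$.

Let $v$ be a node with $G_v=G_{v'}$. An outgoing edge has stabilizer $G_v$ or $K_v$, according to its label, so we need $K_v=K_{v'}$. These groups have the same order, which suffices if $G_v$ is cyclic.

If $G_v$ is not cyclic, the direction from $o$ to $v$ is a special line $\ell$, and we claim that $v\le\ell$. Otherwise $G_v$ would fix three directions at $w=v\wedge\ell$, and so would lie in the cyclic group $K_w$. In the same way $v'\le\ell$. Since $s(v)=s(v')$, we get $v=v'$, and hence $K_v=K_{v'}$.

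Therefore $gz\mapsto gz'$ is a well-defined $G$-isomorphism $T\to T'$ preserving $s$, $m$ and the special tangent lines. It gives an equivariant equisingular bijection of the branches. This induces an isomorphism of the minimal $G$-resolution graphs that respects the correspondence between tails and special lines. Now apply [4, Theorem 1]. ∎

**Proof of Theorem 1.** Summing $a\,[G:H]$ over the terms $a[G/H]_\alpha t^u$ of $\Lambda$ gives $\chi(D^\circ)$, which is $2$ minus the number of branches of $C$. So $C'$ has $r$ distinct branches, and $f'$ is reduced.

Both collections are now complete. Propositions 8 and 9 show that they are equivalent and have the same reflections. By Theorem 2(a), their zeta functions agree. ∎

**Proof of Theorem 3(b).** Completing a collection repeats the coordinate $u_i$ once for each branch in the orbit of $B_i$. So the completed collections have the same $\Lambda$, and Proposition 8 applies. The legs of $\bar B_i$ and $\bar B_i'$ start at corresponding vertices and have equal labels, so $\psi$ can be chosen to match them. Under (H), apply Proposition 9. ∎

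## 7. The counterexample, and sharpness of Theorem 1

**Proof of Theorem 3(a).** Let $G=\{\pm\mathrm{Id}\}$, with non-trivial character $\operatorname{sgn}$, and take
$$\begin{array}{lll}B_1:\ y=0,& B_2:\ y=x^2,& B_3:\ y=x^2+x^6,\\ B_1':\ y=x^2,& B_2':\ y=0,& B_3':\ y=x^4.\end{array}$$
For even $h$, the element $-\mathrm{Id}$ sends $y=h(x)$ to $y=-h(x)$. So each of $C,C'$ has five branches in three orbits. In each case exactly three strata have non-zero Euler characteristic.

| Curve | Curvettes | Stabilizer | $\chi(\Xi)$ | $u$ |
|---|---|---|---|---|
| both | lines other than $y=0$ | $G$ | $1$ | $(1,1,1)$ |
| both | $y=\lambda x^2$, $\lambda\ne0,\pm1$ | $1$ | $-1$ | $(2,2,2)$ |
| $C$ | $y=\pm(x^2+\lambda x^6)$, $\lambda\ne0,1$ | $1$ | $-1$ | $(2,\frac{6+2}2,\frac{6+2}2)$ |
| $C'$ | $y=\lambda x^4$, $\lambda\neq0,\pm1$ | $1$ | $-1$ | $(2,4,4)$ |

By (1), both collections have the series
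$$P^G=(1-t_1^2t_2^2t_3^2)^{-[G/G]_{\operatorname{sgn}}}\,(1-t_1^4t_2^4t_3^4)^{[G/1]}\,(1-t_1^4t_2^8t_3^8)^{[G/1]}.$$
However, $(B_2\cdot B_3)=6$, while any two distinct branches of $C'$ have intersection number $2$ or $4$. Intersection numbers are linking numbers, so the embedded topological types differ. ∎

This example satisfies the hypotheses of [2, Theorem 2] and [3, Theorem 2]. It does not concern the theorems on divisorial valuations in those papers.

Doubling each variable in the example gives two non-reduced invariant germs,
$$y^2(y^2-x^4)\bigl(y^2-(x^2+x^6)^2\bigr)\qquad\text{and}\qquad(y^2-x^4)\,y^2\,(y^2-x^8),$$
with the same series and different topology. Together with Theorem 2(c), this shows that reducedness is needed in Theorem 1, both for the topology and for the zeta functions.

The automorphism $\theta$ is also needed. Let $f=xy$ and $\omega=e^{2\pi i/5}$, and let a generator of $\mathbb Z_5$ act by $\operatorname{diag}(\omega,\omega^{-1})$ or by $\operatorname{diag}(\omega^2,\omega^{-2})$. In both cases $P^G=1$. An equivalence with $\theta=\mathrm{id}$ would restrict, on a branch, to a conjugacy between rotations through $\pm2\pi/5$ and $\pm4\pi/5$, which is impossible.
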